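\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{section}

\newcommand{\runin}[1]{\medskip\noindent{\bf #1 }\nopagebreak}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\odd}{\cH^{\mathrm{odd}}(4)}
\newcommand{\hyp}{\cH^{\mathrm{hyp}}(4)}
\newcommand{\prym}{\tilde{\cQ}(3,-1^3)}
\newcommand{\G}{GL^+(2,\bR)}
\newcommand{\eps}{\varepsilon}
\newcommand{\both}{\rightleftarrows}

\begin{document}

\title[Orbit closures in $\cH(4)$]{A short classification of higher rank
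orbit closures in $\cH(4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aulicino, Nguyen and Wright proved that $\odd$ has exactly one proper
affine invariant submanifold of higher rank, namely the Prym locus
$\prym$. We give a short proof that needs neither a list of cylinder
diagrams nor any degeneration of surfaces.

The same argument recovers the theorem of Nguyen and Wright that $\hyp$
has no such submanifold.
\end{abstract}

\maketitle

\section{Introduction}

The stratum $\cH(4)$ consists of the genus 3 translation surfaces with one
zero. It has complex dimension 6 and two connected components, $\hyp$ and
$\odd$ \cite{KZ}. An affine invariant submanifold of $\cH(4)$ has
\emph{higher rank} if its complex dimension exceeds 2, and is \emph{proper}
if it is not one of the two components. We give a new proof of the
following.

\begin{thm}\label{T:main}
The stratum $\cH(4)$ has exactly one proper affine invariant submanifold of
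higher rank. It is the Prym locus $\prym$, which lies in $\odd$.
\end{thm}

Here $\prym$ is the set of surfaces in $\cH(4)$ having an involution with
derivative $-1$ and exactly four fixed points. Since $\G$ orbit closures
are affine invariant submanifolds \cite{EM,EMM}, an orbit in $\cH(4)$ that
is not closed is therefore dense in $\prym$, $\odd$ or $\hyp$.

The part of Theorem \ref{T:main} concerning $\hyp$ is due to Nguyen and
Wright \cite{NW}, and the part concerning $\odd$ to Aulicino, Nguyen and
Wright \cite{ANW}. These results followed McMullen's classification in
genus 2 \cite{Mc}, and were extended to the other strata in genus 3 in
\cite{AN1,AN2,MW}. The proof in \cite{ANW} starts from the list of
cylinder diagrams with two or three cylinders, and divides into twelve
cases.

Apisa \cite{Ashort} later gave a short proof that covers all of genus 3.
It is short because it can draw on a substantial theory: the
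classification of invariant subvarieties of minimal homological dimension,
cylinder rigidity \cite{Amhd}, and the cylinder degenerations and nested
free cylinder theorem of Apisa and Wright \cite{AW}.

Our proof is confined to $\cH(4)$, but uses no classification of orbit
closures and no boundary theory. It rests on three general theorems, all
stated in Section \ref{S:background}: tangent spaces are symplectic, the
field of definition has small degree, and equivalence classes of cylinders
can be sheared. The first and third are also used in \cite{ANW}. The second
lets us work with square-tiled surfaces in place of limits of the horocycle
flow.

The new point is to look for a \emph{simple} cylinder that is not free
before considering any cylinder diagram. Such a cylinder exists for
homological reasons (Section \ref{S:simple}). Its presence leaves only one
way in which three horizontal cylinders can be adjacent (Section
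\ref{S:graph}), and one further shear shows that the surface is symmetric
(Section \ref{S:prym}).

\runin{Sources of the ideas.}
Several tools are borrowed, although we prove them in the form we need.
Lemma \ref{L:prop} is the cylinder proportion lemma of \cite{NW}. Building
transverse cylinders from directed cycles, as in Section \ref{S:periodic},
is adapted from the proof by Mirzakhani and Wright that a submanifold with
only free cylinders is a component of a stratum \cite[Theorem 1.5]{MW}. The
perturbation in Proposition \ref{P:three} comes from
\cite[Section 8]{Wcyl}. The two computations in Lemma \ref{L:partner} are
modeled on the treatment of Cases O3B and O4B in \cite{ANW}, and the surface
we end with is the one in their Case O1B.

\section{Linear equations and cylinder deformations}\label{S:background}

This section states the results we quote and draws their first
consequences.

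An \emph{affine invariant submanifold} $\cN$ is a connected manifold,
properly immersed in a stratum, that is locally cut out by homogeneous real
linear equations in period coordinates. A surface $M\in\cN$ always means a
point of this manifold, so a branch is chosen if $\cN$ crosses itself. Let
$p$ be the map from cohomology relative to the zeros to absolute
cohomology, and let $g$ be the genus.

\begin{thm}[Avila--Eskin--M\"oller \cite{AEM}]\label{T:AEM}
The subspace $p(T_M\cN)$ is symplectic.
\end{thm}

\begin{thm}[Wright {\cite[Theorem 1.5]{Wfield}}]\label{T:field}
The smallest field $\mathbf{k}\subset\bR$ over which the local equations of
$\cN$ can be written satisfies
\[ [\mathbf{k}:\bQ]\cdot\dim_\bC p(T_M\cN)\le 2g. \]
\end{thm}

Cylinders are open and maximal. Two cylinders are \emph{$\cN$-parallel} if
they are parallel on $M$ and on all nearby surfaces in $\cN$. This is an
equivalence relation.

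\begin{thm}[Cylinder Deformation Theorem, Wright \cite{Wcyl}]\label{T:CDT}
Let $\cC$ be an equivalence class of horizontal cylinders on $M\in\cN$.
Applying
$\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$, $t\in\bR$, to
the cylinders of $\cC$, and leaving the rest of $M$ unchanged, gives a path
in $\cN$.
\end{thm}

\begin{conv}
From now on $\cN$ is a proper higher rank affine invariant submanifold of
$\cH(4)$.
\end{conv}

As there is only one zero, $p$ is an isomorphism and every saddle
connection is a closed curve. Let
\[ W\subset H_1(M;\bR) \]
be the space of classes whose periods vanish identically on $\cN$ near $M$.
It is locally constant on $\cN$, and it determines $\cN$ near $M$. Theorem
\ref{T:AEM} gives $\dim_\bC\cN=4$, and then Theorem \ref{T:field} gives
$\mathbf{k}=\bQ$. Thus
\begin{center}
\emph{$W$ is a symplectic plane defined over $\bQ$.}
\end{center}
In particular \emph{rational} surfaces, meaning those with periods in
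$\bQ+i\bQ$, are dense in $\cN$. A rational surface is square-tiled, so it
is horizontally periodic.

A cylinder $X$ has height $h_X$, circumference $\ell_X$ and core curve
class $[X]$. Parallel cylinders are oriented in the same direction. We put
$n(X,Y)=|[X]\cdot[Y]|$. All crossings of two core curves have the same
sign, so $n(X,Y)$ counts them, and two distinct cylinders are disjoint
exactly when $n(X,Y)=0$.

Parallel cylinders $X$ and $X'$ are $\cN$-parallel if and only if
\begin{equation}\label{E:parallel}
\frac{[X]}{\ell_X}-\frac{[X']}{\ell_{X'}}\in W,
\end{equation}
because a real-valued ratio of two periods is locally constant on $\cN$.
The derivative of the path in Theorem \ref{T:CDT} is Poincar\'e dual to
$\pm\sum_{C\in\cC}h_C[C]$. Hence, for an equivalence class $\cC$ in any
direction,
\begin{equation}\label{E:shear}
\sum_{C\in\cC}h_C[C]\in W^\perp,
\end{equation}
where $\perp$ refers to the intersection form.

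\begin{lem}\label{L:two}
The core classes of parallel cylinders are linearly independent. There are
at most three cylinders in any direction, and at most two in any
equivalence class.
\end{lem}

\begin{proof}
Each cylinder contains a saddle connection joining its two sides. This
closed curve crosses the core of that cylinder once, and misses the cores
of the cylinders parallel to it. So the core classes are independent. They
span an isotropic subspace, so there are at most three. If three were
$\cN$-parallel, the classes \eqref{E:parallel} would span the plane $W$,
and $W$ would be isotropic.
\end{proof}

Call a cylinder \emph{free} if it is alone in its equivalence class.
Otherwise the class has one other member, which we call its \emph{partner}.
We say that a cylinder \emph{meets} $\cC$ if it intersects some cylinder of
$\cC$.

\begin{lem}\label{L:prop}
If $X$ and $X'$ are partners and $\cC$ is an equivalence class, then
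\[
\frac1{\ell_X}\sum_{C\in\cC}h_C\,n(X,C)
=\frac1{\ell_{X'}}\sum_{C\in\cC}h_C\,n(X',C).
\]
In particular, $X$ meets $\cC$ if and only if $X'$ does. If $\cC$ is
perpendicular to $X$, then it covers the same fraction of the area of $X$
as of $X'$.
\end{lem}

\begin{proof}
The classes \eqref{E:parallel} and \eqref{E:shear} have intersection number
zero, which is the formula. In the perpendicular case its two sides are the
two fractions.
\end{proof}

\section{Periodic directions in $\cH(4)$}\label{S:periodic}

This section attaches a graph to a periodic direction, and turns cycles of
the graph into cylinders.

Let $M\in\cN$ be horizontally periodic. The cone angle is $10\pi$, so there
are five horizontal saddle connections. Let $\Gamma$ be the directed graph
whose vertices are the horizontal cylinders and whose edges are these five
saddle connections, each directed from the cylinder below it to the
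cylinder above it. This graph is connected. A \emph{cycle} is a closed
directed path that repeats no vertex, and a \emph{loop} is a cycle with one
edge.

\begin{lem}\label{L:cycles}
The following hold.
\begin{enumerate}
\item The classes of the horizontal saddle connections span the orthogonal
complement of the horizontal core classes.
\item Every edge of $\Gamma$ lies on a cycle.
\item If a combination $w=\sum w_s[s]$ of horizontal saddle connections is
nonzero in homology, then $\sum_{s\in\gamma}w_s\ne0$ for some cycle
$\gamma$.
\item Given two horizontal cylinders, some cycle passes through exactly one
of them.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a saddle connection crossing each horizontal cylinder. These and the
horizontal saddle connections cut $M$ into parallelograms, so together they
generate $H_1(M;\bR)$. The former are dual to the cores, and the latter are
orthogonal to the cores. This gives (1).

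Call a real function on the edges a \emph{circulation} if at each vertex
the incoming and outgoing values have the same sum. A nonnegative
circulation is a nonnegative combination of cycles: find a cycle in its
support, subtract as large a multiple as possible, and repeat. The lengths
of the saddle connections form a positive circulation, which gives (2).
Any circulation becomes positive after adding a large multiple of this one,
so the cycles span all circulations.

For (3), choose $u\in H_1(M;\bR)$ with $w\cdot u\neq0$. The function
$f(s)=[s]\cdot u$ is a circulation, since the top and bottom of a cylinder
are homologous, and $\sum w_sf(s)\neq0$. Now write $f$ as a combination of
cycles.

For (4), apply (3) to the top of one cylinder minus the top of the other.
This class is nonzero by Lemma \ref{L:two}.
\end{proof}

To \emph{shear} $M$ will mean to apply Theorem \ref{T:CDT} to its
horizontal equivalence classes. This changes neither $\Gamma$ nor the
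equations that $W$ imposes on horizontal saddle connections. A cylinder is
\emph{simple} if each of its two sides is a single saddle connection.

\begin{lem}\label{L:realize}
Let $\gamma$ be a cycle that does not pass through two partners. After
shearing $M$, there is a simple vertical cylinder whose core crosses each
edge of $\gamma$ once, and crosses no other horizontal saddle connection.
\end{lem}

\begin{proof}
Let $s_1,\dots,s_k$ be the edges of $\gamma$ in cyclic order. Use the
horizontal coordinate to identify $s_j$ with an open interval
$I_j\subset\bR$ containing $0$, choosing the origins so that all $2k$
endpoints are distinct. The cylinders on $\gamma$ lie in different
equivalence classes, so they can be sheared independently. Shear the one
between $s_j$ and $s_{j+1}$ until the origin of $s_{j+1}$ is directly above
the origin of $s_j$.

The vertical trajectories through $\bigcap I_j$ now close up and form a
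cylinder. Each endpoint of $\bigcap I_j$ is an endpoint of exactly one
$I_j$, so each side of this cylinder passes through the zero exactly once.
\end{proof}

\section{Getting a simple cylinder with a partner}\label{S:simple}

In this section we find the surface on which the rest of the proof takes
place.

\begin{lem}\label{L:simple}
Some surface in $\cN$ has a simple cylinder that is not free.
\end{lem}

\begin{proof}
Take any horizontally periodic $M\in\cN$. If two horizontal cylinders are
partners, choose a cycle through exactly one of them. By Lemma \ref{L:two}
there is no other horizontal pair of partners, so Lemma \ref{L:realize}
applies and gives a simple cylinder $V$. It meets exactly one of the two
partners, so by Lemma \ref{L:prop} it is not alone in its class.

Suppose instead that all horizontal cylinders are free, and take a nonzero
$w\in W$. By \eqref{E:shear}, $w$ is orthogonal to every horizontal core,
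so it is a combination of horizontal saddle connections. Lemmas
\ref{L:cycles}(3) and \ref{L:realize} give, after shearing, a simple
cylinder $V$ with $w\cdot[V]\neq0$. By \eqref{E:shear}, $V$ is not free.
\end{proof}

\begin{prop}\label{P:three}
Some horizontally periodic surface in $\cN$ has exactly three horizontal
cylinders $A,B,C$, where $A$ is simple, $C$ is the partner of $A$, and $B$
is free.
\end{prop}

\begin{proof}
Let $A$ be a simple cylinder on $M\in\cN$ with partner $C$. Under small
deformations in $\cN$ they remain partners, and $A$ remains simple, being a
parallelogram bounded by saddle connections. So we may assume that $M$ is
rational. After applying an element of $GL^+(2,\bQ)$, we may also assume
that $A$ and $C$ are horizontal. By Lemma \ref{L:two}, it is enough to
produce a third horizontal cylinder.

If there is none, then by Lemma \ref{L:cycles}(1) the horizontal saddle
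connections span a space of dimension 4. One of them, $s$, therefore lies
outside the 3-dimensional rational subspace $W+\bR[A]$, which contains
$[C]$. Choose $\xi\in H^1(M;\bQ)$ vanishing on this subspace but not on
$s$, and add $i\eps\xi$ to the periods of $M$, with $\eps>0$ small and
rational.

The new surface is in $\cN$ and is rational, hence horizontally periodic,
and $A$ and $C$ are still horizontal. The saddle connection $s$ is no longer
horizontal, so it crosses some horizontal cylinder. Its vertical component
is too small for this cylinder to be $A$ or $C$.
\end{proof}

\section{Only one graph is possible}\label{S:graph}

In this section we determine $\Gamma$ for the surface $M$ of Proposition
\ref{P:three}. We shear $M$ whenever convenient, and write $X\both Y$ if
$\Gamma$ has edges in both directions between $X$ and $Y$.

\begin{lem}\label{L:partner}
Let $\{X,Y\}=\{A,C\}$, and let $V$ be a vertical cylinder that crosses $X$
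once, crosses $B$ once, and misses $Y$. Then $V$ has a partner $V'$. This
partner meets $Y$, crosses no loop at $B$, and satisfies
\begin{equation}\label{E:heights}
n_Y\,h_Y=(n_B-n_X)\,h_X,\qquad\text{where } n_Z=n(V',Z).
\end{equation}
\end{lem}

\begin{proof}
Since $X$ meets the class of $V$, so does $Y$. Hence $V$ has a partner $V'$
that meets $Y$. The free cylinder $B$ covers equal fractions of $V$ and
$V'$, so
\[
\frac{h_B}{h_B+h_X}=\frac{n_Bh_B}{n_Bh_B+n_Xh_X+n_Yh_Y}.
\]
This rearranges to \eqref{E:heights}.

Suppose that $e$ is a loop at $B$. Two edges join $X$ and $B$. By
connectedness and Lemma \ref{L:cycles}(2), at least two more join $Y$ to
other vertices. So $e$ is the only loop in $\Gamma$.

Cutting $B$ along the core of $V$ gives a rectangle with one copy of $e$ in
its top and one in its bottom. The parallelogram spanned by these copies
closes up to a cylinder $K$, which contains $e$ and misses $A$, $C$ and the
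core of $V$. A partner of $K$ would also miss $A$ and $C$, by Lemma
\ref{L:prop}, so it would have to cross $e$. But it would be disjoint from
$K$. Thus $K$ is free. As $V$ misses $K$, so does $V'$, and therefore $V'$
does not cross $e$.
\end{proof}

\begin{prop}\label{P:graph}
The graph $\Gamma$ consists of the four edges $A\both B\both C$ and a loop
at $B$.
\end{prop}

\begin{proof}
We first show that $A\both B$ if and only if $C\both B$. Let
$\{X,Y\}=\{A,C\}$ and suppose $X\both B$. Lemma \ref{L:realize} gives a
cylinder $V$ as in Lemma \ref{L:partner}. Since $n_Y>0$, equation
\eqref{E:heights} shows that $V'$ crosses $B$ more often than $X$. So at
some point $V'$ leaves $B$ and next returns to $B$ without visiting $X$. It
does not do this along a loop at $B$, so it goes through $Y$. Hence
$Y\both B$.

Next we show that there is no loop at $A$ or $C$. The vertex $B$ lies on a
cycle of length 2 or 3. In both cases an edge joins $A$ and $B$: in the
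first by the previous paragraph, and in the second because the cycle visits
every vertex. Since $A$ is simple, this edge is a whole side of $A$. Thus
\emph{every vertical cylinder that meets $A$ also meets $B$}. Now a loop at
$A$ or $C$ would give, by Lemma \ref{L:realize}, a vertical cylinder that
meets $A$ or $C$ and misses $B$. By Lemma \ref{L:prop}, its equivalence
class would meet both $A$ and $C$, while no member of it would meet $B$.
This is a contradiction.

Some cycle passes through exactly one of $A$ and $C$. It is not a loop, so
it has length 2 and passes through $B$. Hence $A\both B\both C$, and the
simple cylinder $A$ has no further edges. If there were no loop at $B$, the
top of $B$ would consist exactly of the bottoms of $A$ and $C$. This would
give $[B]=[A]+[C]$, contrary to Lemma \ref{L:two}. So the fifth edge is a
loop at $B$.
\end{proof}

\section{The Prym involution}\label{S:prym}

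In this section we show that $M$ is symmetric, and deduce Theorem
\ref{T:main}.

Let $e$ be the loop at $B$. By Proposition \ref{P:graph}, both $A$ and $C$
are simple, so their roles are now interchangeable. For $X\in\{A,C\}$, let
$X^+$ and $X^-$ be the saddle connections forming the top and bottom of
$X$. The bottom of $B$ consists of $A^+,C^+,e$, and its top consists of
$A^-,C^-,e$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.62]
\node (A) at (-9,1) {$A$};
\node (B) at (-6.5,1) {$B$};
\node (C) at (-4,1) {$C$};
\draw[->] (A) to[bend left=20] (B);
\draw[->] (B) to[bend left=20] (A);
\draw[->] (B) to[bend left=20] (C);
\draw[->] (C) to[bend left=20] (B);
\draw[->] (B) to[out=60,in=120,looseness=6] node[above] {$e$} (B);
\fill[black!12] (0,0) rectangle (2,3.5);
\fill[black!12] (5,-1.5) rectangle (7,2);
\draw (0,0) rectangle (7,2);
\draw (0,2) rectangle (2,3.5);
\draw (5,-1.5) rectangle (7,0);
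\draw[dashed] (2,0)--(2,2) (5,0)--(5,2);
\node at (1,2.75) {$A$};
\node at (6,-0.75) {$C$};
\node at (1,1) {$R_A$};
\node at (3.5,1) {$R_e$};
\node at (6,1) {$R_C$};
\node[above] at (1,3.5) {\small $A^+$};
\node[below] at (1,0) {\small $A^+$};
\node[above] at (3.5,2) {\small $e$};
\node[below] at (3.5,0) {\small $e$};
\node[above] at (6,2) {\small $C^-$};
\node[below] at (6,-1.5) {\small $C^-$};
\foreach \x in {(0,0),(2,0),(5,0),(7,0),(0,2),(2,2),(5,2),(7,2),
                (0,3.5),(2,3.5),(5,-1.5),(7,-1.5)} \fill \x circle (2.5pt);
\end{tikzpicture}
\caption{The graph $\Gamma$ and a model surface. The cylinder $B$ is the
union of $R_A$, $R_e$ and $R_C$, and the rectangles $A$ and $C$ are
congruent. The vertical sides of each of $A$, $B$, $C$ are glued to each
other, and horizontal sides are glued as labeled. The shaded regions are
the vertical cylinders $V$ and $V'$.}
\label{F:model}
\end{figure}

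A \emph{model surface} is one built from rectangles as in Figure
\ref{F:model}, with $h_A=h_C$ and $\ell_A=\ell_C$. The model surfaces form
a connected family, parametrized by $h_A$, $\ell_A$, $h_B$ and the length
of $e$.

\begin{prop}\label{P:model}
After shearing, $M$ is a model surface, and the cylinders $V$ and $V'$ in
Figure \ref{F:model} are partners.
\end{prop}

\begin{proof}
Name the cylinders so that $\ell_A\ge\ell_C$. Shear $B$ so that $A^-$ is
directly above $A^+$, and let $R_A\subset B$ be the rectangle between them.
Shear $\{A,C\}$ so that $A$ contains a vertical saddle connection. Then $A$
and $R_A$ form a vertical cylinder $V$. Its partner $V'$, given by Lemma
\ref{L:partner}, does not cross $e$. It also misses $A$, since it is
disjoint from $V$.

The class $\{V,V'\}$ covers the whole area of $A$, so by Lemma \ref{L:prop}
the cylinder $V'$ covers the whole area of $C$. Hence almost every
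trajectory going up from $C^+$ lies in $V'$, and so leaves $B$ through
$C^-$. As $C^+$ and $C^-$ have the same length, $C^-$ is directly above
$C^+$. Let $R_C\subset B$ be the rectangle between them. The rest of $B$ is
a rectangle $R_e$ with top and bottom $e$.

The cylinder $V'$ passes alternately through $B$ and $C$, say $m$ times
through each. Equation \eqref{E:heights} gives $h_A=h_C$. Since $V'$ covers
$C$, its width is $\ell_C/m$. It therefore cuts $C^+$ into $m$ equal
intervals, which the vertical flow permutes cyclically.

To find $m$, take a small $\eps>0$. Shear $B$ so that its top moves $\eps$
to the right relative to its bottom, and shear $\{A,C\}$ so that their tops
move $\eps$ to the left. The latter is possible because $h_A=h_C$. Let
$X\in\{A,C\}$, and consider the upward trajectory from the point of $X^+$
at distance $x$ from its left endpoint. If $x>\eps$, it still enters $X$,
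and since the two shears cancel, it returns to $X^+$ at the same point as
before. If $x=\eps$, it hits the zero.

So $V$ and $V'$ remain vertical partners, and each has lost a strip of
width $\eps$ along its left side. They now cover the fraction
$1-\eps/\ell_A$ of $A$ and the fraction $1-m\eps/\ell_C$ of $C$. By Lemma
\ref{L:prop},
\[ \ell_C=m\,\ell_A. \]
As $\ell_A\geq\ell_C$, we get $m=1$ and $\ell_A=\ell_C$.

Undo the shears by $\eps$. Since $m=1$, the vertical return map to $C^+$ is
the identity, so $C$, like $A$, contains a vertical saddle connection. Thus
$A$ and $C$ are congruent rectangles. After exchanging their names if
necessary, $R_A,R_e,R_C$ occur in this cyclic order, and $M$ is a model
surface.
\end{proof}

We recall the standard local description of the Prym locus. If $\iota$ is
an involution of $M\in\cH(4)$ with derivative $-1$ and four fixed points,
then $M/\iota$ is a torus carrying a quadratic differential in
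$\cQ(3,-1^3)$. So the space $H_1^+\subset H_1(M;\bR)$ of $\iota$-invariant
classes is a plane. Period coordinates on $\cQ(3,-1^3)$ identify $\prym$,
near $M$, with the set of surfaces whose periods vanish on $H_1^+$. Each
connected component of $\prym$ is thus an affine invariant submanifold of
dimension 4.

\begin{proof}[Proof of Theorem \ref{T:main}]
On a model surface, rotation by $\pi$ about the center of $R_e$ defines an
involution $\iota$. It exchanges $A$ with $C$ and $V$ with $V'$. Its fixed
points are the zero, the midpoint of $e$, and two points inside $B$. So all
model surfaces lie in $\prym$. As they form a connected family, they lie in
a single component $\cP$ of $\prym$.

Let $M\in\cN$ be the model surface of Proposition \ref{P:model}. By
\eqref{E:parallel}, the classes
\[ [A]-[C]\qquad\text{and}\qquad [V]-[V'] \]
lie in $W$. They also lie in $H_1^+$, because $\iota_*[A]=-[C]$ and
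$\iota_*[V]=-[V']$. Their intersection number is $\pm2$, so they are
independent, and $W=H_1^+$. Hence $\cN$ and $\cP$ are cut out by the same
equations near $M$. Both are connected and properly immersed, so analytic
continuation gives $\cN=\cP$.

This applies in particular when $\cN$ is an arbitrary component of $\prym$.
So $\prym$ is connected, as was known from \cite{Lan}, and $\cP=\prym$.

Finally, $M$ is not hyperelliptic. Otherwise the product of $\iota$ and the
hyperelliptic involution would be a translation automorphism of order 2.
But a translation automorphism fixes the cone point of angle $10\pi$, and so
has order dividing 5. Therefore $\prym\subset\odd$.
\end{proof}

\begin{thebibliography}{ANW16}

\bibitem[AEM17]{AEM}
A.~Avila, A.~Eskin, and M.~M\"oller, \emph{Symplectic and isometric
$SL(2,\bR)$-invariant subbundles of the Hodge bundle}, J. Reine Angew.
Math. \textbf{732} (2017), 1--20.

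\bibitem[AN16]{AN1}
D.~Aulicino and D.-M.~Nguyen, \emph{Rank two affine submanifolds in
$\cH(2,2)$ and $\cH(3,1)$}, Geom. Topol. \textbf{20} (2016), 2837--2904.

\bibitem[AN20]{AN2}
D.~Aulicino and D.-M.~Nguyen, \emph{Rank 2 affine manifolds in genus 3},
J. Differential Geom. \textbf{116} (2020), 205--280.

\bibitem[ANW16]{ANW}
D.~Aulicino, D.-M.~Nguyen, and A.~Wright, \emph{Classification of higher
rank orbit closures in $\odd$}, J. Eur. Math. Soc. \textbf{18} (2016),
1855--1872.

\bibitem[Api21]{Amhd}
P.~Apisa, \emph{Invariant subvarieties of minimal homological dimension,
zero Lyapunov exponents, and monodromy}, arXiv:2103.02133.

\bibitem[Api24]{Ashort}
P.~Apisa, \emph{A short proof of the classification of higher rank
invariant subvarieties in genus three}, arXiv:2409.07603.

\bibitem[AW23]{AW}
P.~Apisa and A.~Wright, \emph{High rank invariant subvarieties}, Ann. of
Math. (2) \textbf{198} (2023), 657--726.

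\bibitem[EM18]{EM}
A.~Eskin and M.~Mirzakhani, \emph{Invariant and stationary measures for the
$SL(2,\bR)$ action on moduli space}, Publ. Math. Inst. Hautes \'Etudes Sci.
\textbf{127} (2018), 95--324.

\bibitem[EMM15]{EMM}
A.~Eskin, M.~Mirzakhani, and A.~Mohammadi, \emph{Isolation,
equidistribution, and orbit closures for the $SL(2,\bR)$ action on moduli
space}, Ann. of Math. (2) \textbf{182} (2015), 673--721.

\bibitem[KZ03]{KZ}
M.~Kontsevich and A.~Zorich, \emph{Connected components of the moduli
spaces of Abelian differentials with prescribed singularities}, Invent.
Math. \textbf{153} (2003), 631--678.

\bibitem[Lan08]{Lan}
E.~Lanneau, \emph{Connected components of the strata of the moduli spaces
of quadratic differentials}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{41}
(2008), 1--56.

\bibitem[McM07]{Mc}
C.~T.~McMullen, \emph{Dynamics of $SL_2(\bR)$ over moduli space in genus
two}, Ann. of Math. (2) \textbf{165} (2007), 397--456.

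\bibitem[MW18]{MW}
M.~Mirzakhani and A.~Wright, \emph{Full-rank affine invariant
submanifolds}, Duke Math. J. \textbf{167} (2018), 1--40.

\bibitem[NW14]{NW}
D.-M.~Nguyen and A.~Wright, \emph{Non-Veech surfaces in $\hyp$ are
generic}, Geom. Funct. Anal. \textbf{24} (2014), 1316--1335.

\bibitem[Wri14]{Wfield}
A.~Wright, \emph{The field of definition of affine invariant submanifolds
of the moduli space of abelian differentials}, Geom. Topol. \textbf{18}
(2014), 1323--1341.

\bibitem[Wri15]{Wcyl}
A.~Wright, \emph{Cylinder deformations in orbit closures of translation
surfaces}, Geom. Topol. \textbf{19} (2015), 413--438.

\end{thebibliography}

\end{document}
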